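\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\qEA}{q_{\rm EA}}
\newcommand{\qbr}{q_{\rm br}}
\newcommand{\qjump}{q_{\rm jump}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sbkt}[1]{\langle#1\rangle}

\begin{document}
\title{Absence of order above the percolation threshold\\ in short-range spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Edwards-Anderson model on $\bbZ^d$, $d\ge2$, in which each bond is present with probability $p$.
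We first prove the prediction of Bray and Feng that the $\pm J$ model stays paramagnetic at all temperatures in an interval of $p$ above the percolation threshold $\pc$.
More generally, we determine all the coupling distributions for which such a phase exists with bounds uniform in the temperature: they are exactly those that take both signs and have an atom.
We also prove that, whenever the couplings take both signs, the transition temperature near $\pc$ is at most a constant times $p-\pc$.
Arbitrarily weak frustration thus destroys the logarithmic phase boundary of the diluted ferromagnet.
In both regions the Gibbs state is unique, the influence of the worst boundary condition decays exponentially, and the spin glass order parameters vanish.
\end{abstract}

\noindent{\bf Keywords:} spin glass, Edwards-Anderson model, frustration, dilution, percolation

\tableofcontents

\section{Introduction}\label{s:intro}
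The most basic question about a short-range spin glass is whether it orders at low temperatures.
Itoi, Mukaida, and Tasaki \cite{IMT}, following van Enter and Griffiths \cite{vEG}, related several order parameters of the Edwards-Anderson (EA) model \cite{EA} to each other, and pointed out that their inequalities may serve to prove the absence of order.
Order has recently been established for power-law interactions \cite{LR1,LR2}, and the overlap in bounded regions is known to follow the mean-field theory as $d\uparrow\infty$ \cite{ALMP}.
For nearest-neighbor couplings with a symmetric distribution in a fixed dimension $d\ge2$, however, we know of no published case in which the question has been decided, unless the nonzero couplings fail to percolate.
In the present paper we decide it for a class of models in which they do percolate.

Let us recall what happens in the ferromagnet.
Suppose that each bond of $\bbZ^d$ carries the coupling $1$ with probability $p$ and $0$ otherwise, and let $\pc$ be the threshold of bond percolation.
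Aizenman, Chayes, Chayes, and Newman \cite{ACCN} showed that there is spontaneous magnetization at inverse temperature $\beta$ if $p\tanh\beta>\pc$, and none if $p(1-e^{-2\beta})<\pc$.
The transition temperature is therefore positive for every $p>\pc$, and
\begin{equation}\label{e:ferro}
\Tc(p)\sim\frac{2}{|\log(p-\pc)|}\qquad\text{as $p\downarrow\pc$}.
\end{equation}
Newman \cite{Newman} extended the upper bound on $\Tc$ to couplings of arbitrary signs.
His criterion involves only their absolute values, so it cannot exclude order at a temperature where the corresponding ferromagnet orders.
De Santis and Gandolfi \cite{DSG} studied how frustration reduces connectivity in the underlying random cluster representation.

Bray and Feng \cite{BF} predicted, by an approximate renormalization group analysis, that the diluted $\pm J$ spin glass behaves differently.
Two paths between the same pair of spins may transmit opposite effects that cancel exactly, and order should be impossible until $p$ exceeds a second threshold $p^*>\pc$.
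Simulations in three dimensions support this picture \cite{JRT}.

Our first result, Theorem~\ref{t:atom}, proves this prediction in every dimension $d\ge2$.
It also shows precisely which property of the couplings is responsible.
A paramagnetic phase that is uniform in the temperature exists above $\pc$ if and only if the nonzero couplings take both signs and their distribution has an atom.

Our second result, Theorem~\ref{t:linear}, concerns every distribution that takes both signs.
It states that $\Tc(p)\le C(p-\pc)$ near $\pc$, in contrast to \eqref{e:ferro}.
This is the bound $\phi\ge1$ for the crossover exponent defined by $\Tc\approx(p-\pc)^\phi$ and studied in \cite{BBF,BM}.

The idea that cancellations act as additional dilution is due to Bray and Feng.
We implement it by summing out the spins in certain frustrated clusters, applying Newman's bound to the remaining spins, and using the method of Aizenman and Grimmett \cite{AG} for strict inequalities between thresholds.
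Since the combinatorial part of that method requires care \cite{BBR}, and our local rule removes bonds instead of adding them, we give the argument in full.

We should say plainly that these results fall short of the central problems of the subject.
They do not decide whether the undiluted model orders in any dimension.

\medskip
The models are defined in section~\ref{s:def}.
We state the two theorems in section~\ref{s:main} and prove them in section~\ref{s:proof}.
Section~\ref{s:dis} describes the limits of the method, and Appendix~\ref{s:FK} contains a proof of Newman's bound in the form that we need.

\section{Definitions}\label{s:def}
\subsection{Diluted model}
Let $d\ge2$.
A bond is an unordered pair of neighboring sites of $\bbZ^d$.
We say that a bond {\em touches} a set of sites if at least one of its endpoints belongs to the set.
For a finite $\La\subset\bbZ^d$, let $\partial\La$ be the set of sites outside $\La$ that have a neighbor in $\La$.
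We write $\La_L=\{1,\ldots,L\}^d$ and $B_n=\{-n,\ldots,n\}^d$.

Fix $p\in[0,1]$ and a probability distribution $\mu$ on $\bbR\setminus\{0\}$.
The coupling on the bond $e$ is
\begin{equation}
J_e=\omega_eX_e,
\end{equation}
where $X_e$ has distribution $\mu$, the variable $\omega_e$ is $1$ with probability $p$ and $0$ otherwise, and all these variables are independent.
The bond is {\em occupied} if $\omega_e=1$ and {\em vacant} otherwise.
We identify $\omega$ with the set of occupied bonds.
We call $\mu$ {\em frustrated} if it gives positive mass to both $(0,\infty)$ and $(-\infty,0)$.
Neither symmetry nor the existence of moments is assumed.

For $\sigma\in\{1,-1\}^\La$ and a boundary condition $b\in[-1,1]^{\partial\La}$, the Hamiltonian is
\begin{equation}
H_\La(\sigma;b)=-\sum_{\{x,y\}\subset\La}J_{x,y}\,\sigma_x\sigma_y-\sum_{x\in\La,\,u\in\partial\La}J_{x,u}\,\sigma_xb_u,
\end{equation}
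where both sums run over bonds.
The Gibbs measure at inverse temperature $\beta=1/T\in(0,\infty)$ is denoted by $\nu_\La^b$ and its expectation by $\sbkt{\cdots}_\La^b$.

Reversing the spins and boundary values on one sublattice changes the sign of every coupling.
None of the quantities defined below is affected by this operation, so we may replace $\mu$ by its reflection whenever convenient.

\subsection{Order parameters and the influence of the boundary}
As in \cite{vEG,IMT}, we set
\begin{equation}
\qEA(L,\beta)=\frac1{L^d}\,\bbE\max_b\sum_{x\in\La_L}\bigl(\sbkt{\sigma_x}^b_{\La_L}\bigr)^2,
\qquad
\qbr(L,\beta)^2=\frac1{L^{2d}}\,\bbE\sum_{x,y\in\La_L}\bigl(\sbkt{\sigma_x\sigma_y}^0_{\La_L}\bigr)^2,
\end{equation}
and let $\qEA$ and $\qbr$ be the upper limits of $\qEA(L,\beta)$ and $\qbr(L,\beta)$ as $L\uparrow\infty$.

We shall control a stronger quantity.
For $0\le m<n$, let
\begin{equation}
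\delta_{m,n}=\max_{b,b'}\,\max_A\,\bigl|\nu_{B_n}^b(A)-\nu_{B_n}^{b'}(A)\bigr|,
\end{equation}
where $A$ ranges over the events determined by the spins in $B_m$.
The maximizing boundary conditions may depend on the couplings.
We call the model {\em paramagnetic} at $(p,\beta)$ if there are constants $C<\infty$ and $\gamma>0$ such that
\begin{equation}\label{e:para}
\bbE\,\delta_{m,n}\le C\,(m+1)^d\,e^{-\gamma(n-m)}\qquad\text{for all $0\le m<n$}.
\end{equation}
Let $\Tc(p)$ be the supremum of the temperatures at which the model is not paramagnetic, with $\Tc(p)=0$ if there are none.

Let us see that \eqref{e:para} excludes order.
The marginals on $B_m$ of two infinite-volume Gibbs states differ by at most $\inf_n\delta_{m,n}$, which vanishes almost surely.
The Gibbs state is thus almost surely unique.
Next, the spin-flip symmetry gives
\begin{equation}
\bigl|\sbkt{\sigma_0}_{B_n}^b\bigr|=\tfrac12\bigl|\sbkt{\sigma_0}_{B_n}^b-\sbkt{\sigma_0}_{B_n}^{-b}\bigr|\le\delta_{0,n}.
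\end{equation}
Suppose that $x+B_n\subset\La_L$ and $y\in\La_L\setminus(x+B_n)$.
By conditioning on the spins outside $x+B_n$, we see that $|\sbkt{\sigma_x}^b_{\La_L}|$ and $|\sbkt{\sigma_x\sigma_y}^b_{\La_L}|$ are bounded, for all $b$, by a translate of $\delta_{0,n}$.
Hence
\begin{equation}\label{e:qbound}
\max\bigl\{\qEA(L,\beta),\,\qbr(L,\beta)^2\bigr\}\le Ce^{-\gamma n}+\frac{2dn}{L}+\frac{(2n+1)^d}{L^d}
\end{equation}
for every $n\ge1$, and $\qEA=\qbr=0$.
If $\mu$ has a finite first moment, then $\qEA$ equals the jump parameter $\qjump$ of the two-replica free energy \cite{vEG,IMT}.
That free energy is then differentiable at zero replica coupling.

\section{Absence of order above the percolation threshold}\label{s:main}
\subsection{Paramagnetism at all temperatures}
Our main result is the following.

\begin{theorem}[Criterion for a paramagnetic phase down to zero temperature]\label{t:atom}
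For any $d\ge2$ and any $\mu$, the following are equivalent.
\begin{itemize}
\item[(a)] The distribution $\mu$ is frustrated and has an atom.
\item[(b)] There are $p_1>\pc$, $C<\infty$, and $\gamma>0$ such that \eqref{e:para} holds for all $p\le p_1$ and all $\beta$.
\item[(c)] There is $p>\pc$ for which $\lim_{L\uparrow\infty}\sup_\beta\qEA(L,\beta)=0$.
\end{itemize}
\end{theorem}

In particular, the diluted $\pm J$ model has $\Tc(p)=0$ for $\pc<p\le p_1$, although it contains an infinite cluster of interacting spins.
This is the inequality $p^*>\pc$ of Bray and Feng.
It holds for any fixed proportion of negative couplings strictly between $0$ and $1$.

Note that condition (a) asks for only one atom.
For example, the positive couplings may all equal $1$ while the negative ones are rare, weak, and continuously distributed.
The effects of two simple paths of opposite signs need not cancel in this case, and the proof uses larger clusters.

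\subsection{Linear bound on the transition temperature}
Without an atom the cancellations are only approximate, but they still change the phase boundary.

\begin{theorem}[Linear bound for all frustrated distributions]\label{t:linear}
Let $d\ge2$ and let $\mu$ be frustrated.
There is $c>0$, depending only on $d$ and $\mu$, such that the model is paramagnetic whenever
\begin{equation}
p\le\pc+c\,\min\{T,1\}.
\end{equation}
In particular, $\Tc(p)\le(p-\pc)/c$ for $\pc\le p\le\pc+c$.
\end{theorem}

When $\mu$ has a density that is bounded below near zero, a linear bound already follows from \cite{Newman}, because a fraction of order $T$ of the couplings is smaller than $T$.
The point of the theorem is that no small couplings are needed.
Frustration generates them.

\section{Proofs}\label{s:proof}
\subsection{Proofs of Theorems~\ref{t:atom} and \ref{t:linear}}
A {\em pattern} of radius $r$ is a set $\Gamma$ of bonds touching $B_r$ with two properties.
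Exactly two sites outside $B_r$, called the terminals $z_-$ and $z_+$, are endpoints of bonds of $\Gamma$, and $\Gamma$ contains a path between them.
By the spin-flip symmetry, there are $A>0$ and $K_\Gamma\in\bbR$, depending on $\beta$ and $(X_e)_{e\in\Gamma}$, such that
\begin{equation}\label{e:K}
\sum_{(\sigma_x)_{x\in B_r}}\exp\Bigl(\beta\sum_{\{x,y\}\in\Gamma}X_{x,y}\,\sigma_x\sigma_y\Bigr)=A\exp\bigl(K_\Gamma\,\sigma_{z_-}\sigma_{z_+}\bigr).
\end{equation}
Both theorems rest on the following lemma, which is proved in the next subsection.

\begin{lemma}\label{L:main}
For each pattern $\Gamma$ there is $c_\Gamma>0$, depending only on $d$ and $\Gamma$, with the following property.
If $0<s\le1/2$ and
\begin{equation}\label{e:cond}
\bbE\,e^{-2|K_\Gamma|}\ge s,\qquad p\le\pc+c_\Gamma s,
\end{equation}
then \eqref{e:para} holds with constants $C$ and $\gamma$ that depend only on $d$, $\Gamma$, and $s$.
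\end{lemma}

We use one family of patterns $\Gamma_k$, $k\ge1$, of radius $r=k+1$.
We specify sites by their first two coordinates, the others being zero.
Let $u_0=(0,0)$ and $v_0=(k+1,-1)$.
The pattern has three parts.
\begin{itemize}
\item The {\em arch} is the path $u_0,(0,1),(1,1),\ldots,(k+1,1),(k+1,0),v_0$.
\item The {\em ladder} consists of the upper rail $u_0,(1,0),\ldots,(k,0)$, the lower rail $(1,-1),\ldots,(k,-1),v_0$, and the $k$ rungs $\{(i,0),(i,-1)\}$ with $1\le i\le k$.
\item The {\em leads} are the straight paths from $z_-=(-k-2,0)$ to $u_0$ and from $v_0$ to $z_+=(k+2,-1)$.
\end{itemize}
The arch and the ladder meet only at $u_0$ and $v_0$, and together they have $3k+3$ other sites.

A bond $\{x,y\}$ is {\em broken} if $X_{x,y}\sigma_x\sigma_y<0$.
The {\em cost} of a spin configuration is the sum of $2|X_e|$ over the broken bonds of the arch and the ladder.
Fix $\sigma_{u_0}=1$ and $\sigma_{v_0}=\pm1$.
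Let $E_\pm$ be the minimal cost and $Z_\pm$ the sum of $e^{-\beta\,{\rm cost}}$ over the other $3k+3$ spins, so that
\begin{equation}
e^{-\beta E_\pm}\le Z_\pm\le2^{3k+3}e^{-\beta E_\pm}.
\end{equation}
The effective coupling between $u_0$ and $v_0$ is $K_0=\frac12\log(Z_+/Z_-)$.
The leads are in series with it, which gives $\tanh K_{\Gamma_k}=\tanh K_0\prod_{e\in{\rm leads}}\tanh\beta X_e$ and hence $|K_{\Gamma_k}|\le|K_0|$.
We conclude that
\begin{equation}\label{e:weak}
e^{-2|K_{\Gamma_k}|}\ge2^{-3k-3}\,e^{-\beta|E_+-E_-|}.
\end{equation}

\medskip\noindent
{\em Proof of Theorem~\ref{t:atom} given Lemma~\ref{L:main}}\/:
Assume (a).
After reflecting $\mu$ if necessary, we have $\mu(\{a\})>0$ for some $a>0$.
Choose $\varepsilon>0$ with $\mu((-\infty,-\varepsilon])>0$, and $k$ with $k\varepsilon\ge a$.
Consider the event that $X_e=a$ on the arch and on both rails, and $X_e\le-\varepsilon$ on every rung.
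Its probability $\rho$ is positive and independent of $\beta$.
We compute $E_\pm$ on this event.

If $\sigma_{u_0}=-\sigma_{v_0}$, the arch must have a broken bond, one broken bond suffices, and no bond of the ladder need be broken.
Thus $E_-=2a$.
If $\sigma_{u_0}=\sigma_{v_0}$, no bond of the arch need be broken.
In the ladder, either a bond of a rail or else all $k$ rungs are broken, so the cost is at least $\min\{2a,2k\varepsilon\}=2a$.
This value is attained by breaking only the first bond of the upper rail.
Thus $E_+=2a$ as well.

By \eqref{e:weak}, the first condition in \eqref{e:cond} holds for all $\beta$ with $s=2^{-3k-3}\rho$.
Lemma~\ref{L:main} then gives (b).
The implication from (b) to (c) follows from \eqref{e:qbound}.

It remains to show that (c) fails if (a) fails.
Let $p>\pc$, and let $\theta_\infty>0$ be the probability that the origin lies in an infinite cluster of occupied bonds.
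Take $b\equiv1$, and let $W$ be the set of sites of $\La_L$ joined to $\partial\La_L$ by occupied bonds.
We claim that almost surely all ground states agree on $W$.

If $\mu$ is not frustrated, we may assume that all $X_e$ are positive, and every ground state equals $1$ on $W$.
Suppose that $\mu$ has no atom.
Two configurations that differ somewhere on $W$ give different spin products on some occupied bond touching $\La_L$.
Given $\omega$, their energy difference is a nontrivial linear combination of independent atomless variables, and is almost surely nonzero.
This proves the claim.

It follows that $(\sbkt{\sigma_x}^b_{\La_L})^2\to1$ as $\beta\uparrow\infty$ for all $x\in W$.
By Fatou's lemma,
\begin{equation}
\liminf_{\beta\uparrow\infty}\qEA(L,\beta)\ge L^{-d}\,\bbE|W|\ge\theta_\infty
\end{equation}
for every $L$, so (c) fails.~\qed

\medskip\noindent
{\em Proof of Theorem~\ref{t:linear} given Lemma~\ref{L:main}}\/:
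Let $X$ have distribution $\mu$, and put $\eta=\frac12\min\{\bbP(X>0),\bbP(X<0)\}>0$.
Choose a median of $|X|$ conditioned on $X>0$ and a median of $|X|$ conditioned on $X<0$, and let $a>0$ be the smaller of the two.
Then
\begin{equation}\label{e:median}
\bbP(X\ge a)\ge\eta,\qquad\bbP(X\le-a)\ge\eta,\qquad\bbP(|X|\le a)\ge\eta.
\end{equation}

We use $\Gamma_1$, in which the arch is a path of five bonds and the ladder is a path of three bonds.
Let $Y$ and $Y'$ be the values of $X_e$ on their first bonds.
Consider the event that
\begin{itemize}
\item $Y$ and $Y'$ both lie in $I_j=[-a,a]\cap[jT,(j+1)T)$ for the same $j\in\bbZ$,
\item $X_e\le-a$ on the rung, and $X_e\ge a$ on the remaining five bonds of the two paths.
\end{itemize}
At most $2\beta a+2$ of the sets $I_j$ are nonempty.
By \eqref{e:median} and the Schwarz inequality, the event has probability at least
\begin{equation}
\eta^6\sum_j\mu(I_j)^2\ge\frac{\eta^8}{2\beta a+2}.
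\end{equation}

On this event $Y$ and $Y'$ have the same sign, so the two paths favor opposite values of $\sigma_{u_0}\sigma_{v_0}$.
The cheapest way to violate the preference of either path is to break its first bond.
Hence $\{E_+,E_-\}=\{2|Y|,2|Y'|\}$ and $\beta|E_+-E_-|\le2$.
From \eqref{e:weak} we get
\begin{equation}
\bbE\,e^{-2|K_{\Gamma_1}|}\ge\frac{2^{-6}e^{-2}\eta^8}{2\beta a+2}\ge\frac{2^{-7}e^{-2}\eta^8}{a+1}\,\min\{T,1\}.
\end{equation}
We apply Lemma~\ref{L:main} with $s$ equal to the right-hand side.~\qed

\subsection{Proof of Lemma~\ref{L:main}}
We first bound $\bbE\,\delta_{m,n}$ by a connection probability in a percolation model from which some copies of $\Gamma$ are removed.
We then show that removing a fraction $s$ of the copies is at least as effective as lowering $p$ by a constant times $s$.

\paragraph{Reduction to percolation.}
Let $r$ be the radius of $\Gamma$, put $N=2r+3$, and fix $m<n$.
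A {\em cell} is a point $w\in N\bbZ^d$ such that $w+B_{r+1}\subset B_n\setminus B_m$.
The boxes $w+B_{r+1}$ of different cells are disjoint.
The {\em bonds of the cell} $w$ are those touching $w+B_r$.
We call $w$ {\em matched} if the set of its occupied bonds is exactly $w+\Gamma$.

Mark each cell independently with probability $s$, independently of $\omega$, and let $\alpha$ be the set of marked cells.
Let $\omega^\alpha$ be obtained from $\omega$ by deleting $w+\Gamma$ for each cell $w$ that is both matched and marked.
Let $\calE$ be the event that $\omega^\alpha$ contains a path from $B_m$ to $\partial B_n$.
We claim that the first condition in \eqref{e:cond} implies
\begin{equation}\label{e:reduce}
\bbE\,\delta_{m,n}\le\bbP(\calE).
\end{equation}

Fix the couplings, and sum over the spins in $w+B_r$ for every matched cell $w$.
By \eqref{e:K}, this replaces $w+\Gamma$ by a single new bond between its terminals, with some coupling $K_w$.
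The distribution of the spins in $B_m$ is unchanged for every boundary condition.

We apply Lemma~\ref{L:FK} in the Appendix to the resulting Ising model.
It bounds $\delta_{m,n}$ by the probability that $B_m$ is joined to $\partial B_n$ in an independent percolation model, in which the new bond of $w$ is closed with probability $e^{-2|K_w|}$.
We increase this probability by declaring all remaining occupied bonds open.
Given $\omega$, the variables $K_w$ are independent copies of $K_\Gamma$.
After averaging over them, the new bonds are therefore closed independently with probability $\bbE\,e^{-2|K_\Gamma|}\ge s$.
Lowering this probability to $s$ increases the connection probability again.
Since $\Gamma$ joins its terminals, we obtain \eqref{e:reduce}.

\paragraph{A differential inequality.}
For each bond $e$, choose $w(e)\in N\bbZ^d$ such that the box $Q(e)=w(e)+B_N$ contains both endpoints of $e$.
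Call $e$ {\em central} if $Q(e)\subset B_n\setminus B_m$.
In that case $w(e)$ is a cell.

Let $\theta(p',t)$ be the probability of $\calE$ when the central bonds are occupied with probability $p'$, the other bonds with probability $p$, and the cells are marked with probability $t$.
It is a polynomial, and $\bbP(\calE)=\theta(p,s)$.
Recall that $0<\pc<1$, and put $I=[\pc/2,(1+\pc)/2]$.
We shall prove that there is $M<\infty$, depending only on $d$ and $r$, such that
\begin{equation}\label{e:diff}
\frac{\partial\theta}{\partial p'}\le-M\,\frac{\partial\theta}{\partial t}\qquad\text{for $p,p'\in I$ and $0\le t\le\tfrac12$}.
\end{equation}

Given $(\omega,\alpha)$, call a bond {\em pivotal} if $\calE$ occurs when the bond is made occupied and fails when it is made vacant.
Call a cell {\em pivotal} if $\calE$ occurs when the cell is unmarked and fails when it is marked.
The event $\calE$ is decreasing in $\alpha$, though it need not be increasing in $\omega$.
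Differentiating the product measure and dropping negative terms in the first formula, we get
\begin{equation}\label{e:russo}
\frac{\partial\theta}{\partial p'}\le\sum_{e\ {\rm central}}\bbP(\text{$e$ is pivotal}),
\qquad
-\frac{\partial\theta}{\partial t}=\sum_{w}\bbP(\text{$w$ is pivotal}).
\end{equation}

Fix a central bond $e$, and write $w=w(e)$ and $Q=Q(e)$.
Let $\calN(e)$ be the set of cells that have a bond touching $Q$.
It contains $w$.
Given a configuration in which $e$ is pivotal, we construct one in which some cell of $\calN(e)$ is pivotal.
We will only change bonds touching $Q$ and remove marks from cells in $\calN(e)$.

\smallskip
{\em Step 1.}
Make $e$ vacant, so that $\calE$ fails, and remove the marks in $\calN(e)$ one at a time.
If $\calE$ starts to occur at some stage, the last unmarked cell is pivotal, and we stop.

Otherwise we arrive at a set of marks $\alpha'$ disjoint from $\calN(e)$.
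Removing marks only restores bonds, so $e$ is still pivotal.
With the marks $\alpha'$, no bond touching $Q$ is deleted, and changing such bonds has no effect on which other bonds are deleted.

\smallskip
{\em Step 2.}
Make $e$ occupied, and choose a self-avoiding path in $\omega^{\alpha'}$ from $B_m$ to $\partial B_n$.
It must use $e$.
Let $u$ and $v$ be its first and last sites in $Q$.
They are distinct, because both endpoints of $e$ are in $Q$.
Each has a neighbor outside $Q$, because the path begins and ends outside $Q$.

Make vacant all bonds touching $Q$, except the bond by which the path arrives at $u$ and the bond by which it leaves $v$.
Neither of these two is $e$.
The undeleted occupied bonds now form a subset of those present at the end of Step~1, so $\calE$ fails.
On the other hand, $u$ is still joined to $B_m$, and $v$ to $\partial B_n$.

\smallskip
{\em Step 3.}
The shell $S=Q\setminus(w+B_r)$ is the union of the $2d$ slabs $\{x\in Q:\pm(x_i-w_i)>r\}$.
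Each slab is a box with at least two sites in every direction, and is a 2-connected graph since $d\ge2$.
Two slabs with different $i$ share at least two sites.
Hence $S$ is 2-connected.

The sites $u$, $v$, and $w+z_\pm$ lie in $S$.
By Menger's theorem, $S$ contains two paths with no common site that join $\{u,v\}$ to $\{w+z_-,w+z_+\}$.
Make these paths and $w+\Gamma$ occupied.
The cell $w$ is now matched.
When it is unmarked, $u$ is joined to $v$, and $\calE$ occurs.
When it is marked, all that has been added since Step~2 is two disjoint dead ends, attached to the rest of the configuration only at $u$ and at $v$, respectively.
Then $\calE$ fails.
Thus $w$ is pivotal, and the construction is complete.

\smallskip
The number of variables that may be changed is bounded in terms of $d$ and $r$, so each resulting configuration has boundedly many preimages.
Changing a bond multiplies the probability of a configuration by at least $\min\{\pc,1-\pc\}/2$.
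Removing a mark does not decrease the probability, since $t\le1/2$.
Consequently
\begin{equation}
\bbP(\text{$e$ is pivotal})\le M_1\sum_{w'\in\calN(e)}\bbP(\text{$w'$ is pivotal}),
\end{equation}
where $M_1$ depends only on $d$ and $r$.
Each cell belongs to $\calN(e)$ for boundedly many $e$.
Summing over $e$ and using \eqref{e:russo}, we obtain \eqref{e:diff}.

\paragraph{Conclusion.}
Put
\begin{equation}
c_\Gamma=\min\Bigl\{\frac1{2M},\frac{\pc}4,\frac{1-\pc}4\Bigr\},\qquad p_0=\pc-c_\Gamma s.
\end{equation}
We claim that $\theta(p,s)\le\theta(p_0,0)$.
This is clear if $p\le p_0$, since $\theta$ is decreasing in $t$ and $\theta(p',0)$ is increasing in $p'$.
If $p_0<p\le\pc+c_\Gamma s$, then $p-2c_\Gamma(s-t)\in I$ for $0\le t\le s$, and \eqref{e:diff} gives
\begin{equation}
\frac{d}{dt}\,\theta\bigl(p-2c_\Gamma(s-t),\,t\bigr)\le(1-2c_\Gamma M)\,\frac{\partial\theta}{\partial t}\le0.
\end{equation}
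Hence $\theta(p,s)\le\theta(p-2c_\Gamma s,0)\le\theta(p_0,0)$, as claimed.

We finally use the theorem of Menshikov \cite{Men} and of Aizenman and Barsky \cite{AB}; see \cite[Theorem~5.4]{Gri}.
It states that, for bond percolation with $p_0<\pc$, there is $\gamma>0$ such that a given site is joined to distance $\ell$ with probability at most $e^{-\gamma\ell}$ for all $\ell$.

Suppose that $n-m>4N+1$.
Every bond with an endpoint $x$ satisfying $m+2N<\|x\|_\infty\le n-2N$ is central.
A path from $B_m$ to $\partial B_n$ therefore contains a path of central bonds that starts in $B_{m+2N+1}$ and travels a distance of at least $n-m-4N-1$.
With \eqref{e:reduce}, this yields
\begin{equation}
\bbE\,\delta_{m,n}\le\theta(p_0,0)\le(2m+4N+3)^d\,e^{-\gamma(n-m-4N-1)}.
\end{equation}
The same bound is trivial if $n-m\le4N+1$.
This is \eqref{e:para}, with constants depending only on $d$, $\Gamma$, and $s$.~\qed

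\section{Discussion}\label{s:dis}
We have shown that frustration prevents order in a region where the ferromagnet with the same absolute values of the couplings is ordered.
The effect comes from loops.
On a tree, the signs of the couplings can be removed by a gauge transformation, and the diluted $\pm J$ model has a logarithmic boundary for uniqueness of the Gibbs state, like the ferromagnet.
Our theorems show that this behavior occurs in no finite dimension, however large.

The constants obtained from the local modification are very small, and we have made no attempt to estimate $p^*$.
We also have no lower bound on $\Tc(p)$ to match Theorem~\ref{t:linear}.
For symmetric $\mu$, any positive lower bound would prove the existence of a phase transition in a nearest-neighbor spin glass on $\bbZ^d$.
The numerical estimate $\phi=1.127(5)$ for $d=3$ \cite{BM} is not far from our bound $\phi\ge1$.

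The converse part of Theorem~\ref{t:atom} should not be read as a proof of order.
When $\mu$ has no atom and $p>\pc$, it says only that the influence of the boundary reaches arbitrarily far as $T\downarrow0$.
This is compatible with $\Tc(p)=0$, which is expected for symmetric distributions in two dimensions.
It does show that no estimate uniform in the temperature can prove the absence of order in the two-dimensional Gaussian model.
That problem remains open.

\appendix
\section{Percolation bound for couplings of arbitrary signs}\label{s:FK}
The following is essentially the bound of Newman \cite{Newman}.
The proof uses the Edwards-Sokal representation \cite{ES} and a standard exploration coupling.

\begin{lemma}\label{L:FK}
Consider a finite graph whose sites are divided into interior and boundary sites.
Let $\nu^b$ be the measure on the interior Ising spins with weight $\exp(\sum_{e=\{x,y\}}K_e\sigma_x\sigma_y)$, where $K_e\in\bbR$ and $\sigma_u=b_u\in[-1,1]$ at each boundary site $u$.
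Open each bond $e$ independently with probability $\bar p_e=1-e^{-2|K_e|}$.
Then, for any $b$ and $b'$ and any event $A$ determined by the spins in a set $V$ of interior sites,
\begin{equation}
|\nu^b(A)-\nu^{b'}(A)|\le\bbP(\text{an open path joins $V$ to the boundary}).
\end{equation}
\end{lemma}

\noindent{\em Proof}\/:
Absorb each $b_u$ into the couplings at $u$, and set the boundary spins equal to $1$.
This does not increase any $|K_e|$, so for the new couplings $p_e=1-e^{-2|K_e|}\le\bar p_e$.
Consider the measure on pairs $(\sigma,\zeta)$, where $\zeta$ is a set of bonds, with weight
\begin{equation}
\prod_{e\notin\zeta}(1-p_e)\prod_{e=\{x,y\}\in\zeta}p_e\,\mathbf 1[K_e\sigma_x\sigma_y>0].
\end{equation}
Its spin marginal is $\nu^b$.
Its bond marginal has weight $\prod_{e\notin\zeta}(1-p_e)\prod_{e\in\zeta}p_e$ times the number of spin configurations satisfying all bonds of $\zeta$.
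That number is decreasing in $\zeta$.
Hence the conditional probability that $e\in\zeta$, given the states of any other bonds, is at most $p_e\le\bar p_e$.

We construct the bond sets $\zeta$ and $\zeta'$ for $b$ and $b'$ together, from independent uniform variables $U_e$ on $[0,1]$.
Call $e$ open if $U_e<\bar p_e$.
Let $\mathcal C$ initially be the set of boundary sites.
As long as there is an unexamined bond $e$ touching $\mathcal C$, examine one.
Put it in $\zeta$ if $U_e$ is smaller than the conditional probability of $e\in\zeta$ given the states already assigned, and do the same for $\zeta'$.
If $e$ is open, add its endpoints to $\mathcal C$.

When the procedure stops, $\mathcal C$ is the set of sites joined to the boundary by open paths.
Every bond between $\mathcal C$ and its complement is closed, and so belongs to neither $\zeta$ nor $\zeta'$.
Given the examined bonds, the spins outside $\mathcal C$ therefore have the same distribution in the two systems, namely the Gibbs measure on the complement of $\mathcal C$ with the free boundary condition.
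We may take these spins to be equal.
The two configurations then agree on $V$ unless $V$ meets $\mathcal C$.~\qed

\end{document}
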